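# The depth cost of minimum width in exact quantum Hamming-weight computation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hamming weight of $n$ qubits can be computed exactly in depth $O(\log n)$ without ancillary qubits. We determine how the leading constant depends on the workspace. With one-qubit gates, CNOTs and all-to-all connectivity, $o(n)$ clean ancillas permit depth $(1+o(1))\log_2 n$, which meets the light-cone bound. Without ancillas, the depth is at least $(2-o(1))\log_2 n$. We then attain this factor of two, with no clean or dirty ancillas, in two models. With gates on pairs of logarithmic-size registers, the optimal depth is $(2+o(1))\log_2 n$. With nearest-neighbor two-qubit gates on a grid of any fixed dimension, it is $(2+o(1))R$, where $R$ is the largest distance from the output. Both circuits run many in-place summation trees out of phase, each cancelling the unwanted terms of its predecessor.

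## I. Introduction

Coherent counting is used in entanglement concentration [1] and to reduce the cost of repeated phase rotations [2]. A counter for an $n$-qubit register $\mathsf X$ writes into a register $\mathsf W$ of $m=\lceil\log_2(n+1)\rceil$ qubits:

$$
|x\rangle_{\mathsf X}|0^m\rangle_{\mathsf W}\longmapsto|x\rangle_{\mathsf X}\bigl||x|\bigr\rangle_{\mathsf W}. \tag{1}
$$

Its output depends on every input, so two-qubit gates need depth at least $\log_2 n$ [3].

Several constructions come within a constant factor of this bound. Carry-save addition does so with linear clean workspace [4], and Zi, Yuan, Nie, and Zhang [5] reduced the workspace to $o(n)$. They also obtained depth $O(\sqrt n)$ on a square grid with $O(\log^2 n)$ clean ancillas. Zi, Yuan, and Nie [6] then reached depth $O(\log n)$ at the minimum width $n+m$. Xu, Chen, and Liu [7] obtained logarithmic depth and linear size on a binary tree, borrowing $O(n)$ further qubits.

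These results do not identify the leading constant of the depth. In particular, they leave open whether a counter of minimum width can be as fast as a wide one.

We show that it cannot. Minimum width costs at least a factor of two, and in two models we attain exactly twice the light-cone bound. Table I lists the results.

**Table I.** Depth $D$ of exact counting without measurements. A word has $m$ qubits, and $R$ is the largest grid distance from $\mathsf W$. Entries with an equality in the last column are optimal, including the constant.

| Gates | Ancillas | Earlier bounds | This work |
|---|---|---|---|
| One-qubit and CNOT, all-to-all | none | $\lceil\log_2 n\rceil\le D=O(\log n)$ [6] | $D\ge(2-o(1))\log_2 n$ |
| One-qubit and CNOT, all-to-all | $o(n)$ clean | $O(\log n)$ [5] | $D=(1+o(1))\log_2 n$ |
| Two-word, all-to-all | none | $O(\log n)$, implicit in [6] | $D=(2+o(1))\log_2 n$ |
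| Two-qubit, grid of fixed dimension | none | $O(\sqrt n)$ in 2D, using $O(\log^2 n)$ clean ancillas [5] | $D=(2+o(1))R$ |

The first row doubles the lower bound of Ref. [6] in the same model. We do not match it in that model, where the constant at minimum width remains open.

Our lower bound combines light cones with a divisibility argument, in the spirit of the determinant obstruction for ancilla-free Toffoli gates [8]. Our ancilla-free circuits build on the cancellation of unknown register contents used in catalytic computation [9] and in the word trees of Refs. [6, 7]. Those counters make several successive traversals of a tree and process the input in batches. The new ingredient here is a staggered schedule that does all the cancellations, and counts the borrowed words themselves, in the time of one round trip.

Section II fixes the models. Section III proves the depth–ancilla tradeoff, Sec. IV develops the staggered counter, and Sec. V places it on a grid. The appendixes supply an adder and the grid routing.

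## II. Circuit models and notation

**Gates.** All circuits are unitary and exact, and the gates in a layer have disjoint supports. We use three models.

- The *elementary model* allows one-qubit gates and CNOTs on any pair, as in Ref. [6]. Our lower bounds also allow arbitrary two-qubit gates.
- In the *word model*, $\mathsf X$ is divided into fixed words of $m$ qubits and at most one shorter word, and $\mathsf W$ is one more word. A gate is any unitary on two words.
- The *grid model* allows any gate on one site or two adjacent sites. A SWAP is one gate.

**Workspace.** Ancillas are qubits outside $\mathsf X$ and $\mathsf W$. Clean ancillas start in $|0\rangle$, and dirty ancillas start in an arbitrary state. Our circuits restore all workspace and introduce no input-dependent phases.

**Words.** Logarithms are to base two, and $N=2^m$. A word holds an integer $b$ modulo $N$, and $|b|$ is the number of ones in its binary expansion. A *basic addition* from a source word to a target word is a map

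$$
|b\rangle|c\rangle\longmapsto|b\rangle\bigl|c+\alpha b+\beta|b|\bigr\rangle,\qquad \alpha,\beta\in\{-1,0,1\}.
$$

The increment is a linear form in the bits of $b$. Draper's Fourier adder [10] therefore implements it with $O(m^2)$ two-qubit gates and no ancillas.

## III. The tradeoff between depth and clean workspace

Let $D(n,a)$ be the least depth of an elementary circuit for Eq. (1) with $a$ clean ancillas.

**Theorem 1 (Depth–ancilla tradeoff).** For $n\ge9$ and $0\le a\le n/2$,

$$
D(n,a)\ge\log n+\log\frac{n}{m+a}-\log m-3, \tag{2}
$$

$$
D(n,a)\le\log n+O\!\left(\log\frac{n}{m+a}+(\log n)^{2/3}\right). \tag{3}
$$

The lower bound also holds with any number of dirty ancillas, and even if the input and workspace need not be restored.

Thus the depth in excess of $\log n$ is $\Theta(\log(n/(m+a)))$ for all $a\le n/2^{(\log n)^{2/3}}$. At the top of this range the depth is $(1+o(1))\log n$. Conversely, that depth requires $a\ge n^{1-o(1)}$.

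The two bounds rest on the following lemmas. For a circuit of depth $D$, let $F_t$ be the forward light cone of the $m+a$ initially clean qubits through the first $t$ layers. Let $B_t$ be the backward light cone of $\mathsf W$ through the last $D-t$ layers.

**Lemma 1 (Covering by two cones).** Suppose the circuit leaves $|x|$ in $\mathsf W$ for every $x$ and every state of the dirty ancillas. Then $|F_t\cup B_t|\ge n+m+a$ for all $0\le t\le D$.

**Lemma 2 (Split addition).** There is a constant $c$ with the following property. For $m\ge2$ and $r\ge1$, an elementary circuit writes the sum of $r$ words into a zero word, provided that the integer sum is below $N$. It uses at most $rm^c$ clean ancillas and restores them. It has three consecutive parts:

1. a *preparation* of depth $\log r+(\log m)^{O(1)}$;
2. a *contact* of depth $O(\log m)$, which preserves the summands;
3. a *readout* of depth $\log r+(\log m)^{O(1)}$.

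Only the contact touches the summands.

Lemma 2 is proved in Appendix A.

### A. The lower bound

*Proof of Lemma 1.* Write the circuit as $U_2U_1$, where $U_1$ contains the first $t$ layers. Let $q$ be the number of dirty ancillas. Define the projectors

$$
P=U_1\bigl(|0\rangle\langle0|_{\rm clean}\otimes I\bigr)U_1^\dagger,\qquad
Q=U_2^\dagger\bigl(|0\rangle\langle0|_{\mathsf W}\otimes I\bigr)U_2 .
$$

They are supported on $F_t$ and $B_t$, respectively.

The range of $P$ is the orthogonal sum, over inputs $x$, of the subspaces

$$
\mathcal H_x=U_1\bigl(|x\rangle|0^{m+a}\rangle\otimes\mathbb C^{2^q}\bigr).
$$

Only $x=0^n$ has weight zero. Hence $Q$ is the identity on $\mathcal H_{0^n}$ and vanishes on every other $\mathcal H_x$. It follows that $QP$ has rank exactly $2^q$.

The operator $QP$ acts as the identity outside $S=F_t\cup B_t$. Its rank is therefore a multiple of $2^{n+m+a+q-|S|}$, which forces $|S|\ge n+m+a$. ∎

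A layer at most doubles a cone, so Lemma 1 gives

$$
(m+a)(2^t-1)+m\,2^{D-t}\ge n. \tag{4}
$$

Choose the largest $t\in\{0,\dots,D\}$ for which the first term is at most $n/2$. Then $2^{D-t}\ge n/(2m)$. Since $m<n/2$ for $n\ge9$, we have $t<D$. Maximality of $t$ now gives $2^t>n/(4(m+a))$. Multiplying the two inequalities proves Eq. (2).

### B. The upper bound from split addition

For $a\le n^{2/3}$, Eq. (3) follows from Theorem 1 of Ref. [6], which gives an ancilla-free elementary counter of depth $O(\log n)$. Assume that $a>n^{2/3}$ and that $n$ is large. Put

$$
M=\lfloor a/m^{c+2}\rfloor,\qquad h=\lceil\log M\rceil,\qquad b=\lceil\sqrt h\,\rceil .
$$

**The lower half of the sum.** As in Ref. [5], we first count blocks. Divide the input into $M$ nearly equal blocks, and count each into a zero word using Ref. [6]. This takes depth $O(\log(n/a)+\log m)$.

Next apply $\lceil h/(2b)\rceil$ tiers of split adders. Each tier sums the current words in groups of at most $2^b$. The preparations of all tiers run at the start of the circuit, so each tier adds only $b+(\log m)^{O(1)}$ layers.

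Call the resulting circuit $E$. It leaves at most $2^{\lceil h/2\rceil}$ words whose sum is $|x|$. Its depth is at most $h/2+\eta$, where

$$
\eta=O\!\left(\log(n/a)+\sqrt{\log n}\,(\log m)^{O(1)}\right).
$$

**The upper half.** One more split adder sums the remaining words into $\mathsf W$. Execute three steps:

1. Run $E$ in parallel with the preparation of this adder.
2. Run its contact.
3. Run $E^{-1}$ in parallel with its readout.

Step 3 is valid because the contact preserves the summands and the readout does not touch them. All workspace returns to zero.

The depth is $h+O(\eta)$, which proves Eq. (3). The adders have $O(M)$ summands in total, so the circuit uses $O(Mm^{c+1})\le a$ ancillas. This completes the proof of Theorem 1. ∎

## IV. Optimal counting at minimum width

**Theorem 2 (Word gates).** In the word model, every ancilla-free counter for $n\ge9$ has depth at least $2\log n-2\log m-3$. There is an ancilla-free counter, built from basic additions, of depth

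$$
2\log n+O\!\left(\frac{\log n}{\log\log n}\right).
$$

More generally, for any word length $m$ and any number $n$ of inputs, this depth suffices to add $|x|$ modulo $2^m$ to an arbitrary initial value of $\mathsf W$.

A layer at most doubles the number of words in a cone. Equation (4) therefore holds with $a=0$, and the lower bound follows as before.

The upper bound starts from a simple round trip. Adding the input words up a binomial tree, reading the root and undoing the additions takes about $2\log n$ layers. This delivers the sum of the values of the words instead of their weights. The error is a sum of one-word terms, which we call *debts*. We hand these debts to a smaller tree, its debts to a still smaller one, and so on. All the trees run concurrently.

A *layout with $k\ge1$ stages* consists of the following data.

- Disjoint words of input qubits are divided into *levels* $0,\dots,J$. Each level is a rooted tree.
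- Each word has a *stage* in $\{0,\dots,k\}$, no larger than that of its parent. Words of stage $0$ must be leaves and are called *inlets*.
- Each word has a *creditor*, which is either $\mathsf W$ or an inlet of the next level.
- The remaining input qubits are divided into *loads*, one for each inlet of level $0$. A load may be empty.

We use two kinds of operation on a layout.

- A *pass* over stage $\sigma\ge1$ of a level performs one basic addition from each child into each parent of stage $\sigma$. A word receives all its additions before it serves as a source. A *reverse pass* is the inverse circuit.
- A *round* is a set of basic additions from words to their parents or to creditors other than $\mathsf W$. Its sources are distinct, and no source is also a target. We also allow a *load round*, in which every level-$0$ inlet gains, or every one loses, the weight of its load.

**Lemma 3 (Staggered counting).** For every layout with $k$ stages, there is an ancilla-free circuit that restores $\mathsf X$ and adds $|x|$ to $\mathsf W$ modulo $N$. It consists of $2k+1$ *segments*, each followed by a *break*.

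In a segment, the levels act in parallel, and each performs at most one pass or reverse pass. A break consists of $O(4^k)$ rounds and some basic additions to $\mathsf W$. Over the whole circuit, $\mathsf W$ receives one addition from each root and one from each word whose creditor is $\mathsf W$.

We first deduce Theorem 2 and then prove the lemma.

### A. Counting from the staggered schedule

Let $K=\lfloor n/m\rfloor$. For bounded $K$, add the weights of the words one at a time. Otherwise set

$$
h=\lfloor\log(K/6)\rfloor,\quad b=\lceil\sqrt h\,\rceil,\quad
\lambda=\lceil\tfrac12\log h\rceil,\quad k=\lfloor\tfrac18\log h\rfloor .
$$

**The trees.** Level $j$ has $2^{h-j\lambda}$ inlets, for $0\le j\le J=\lfloor h/\lambda\rfloor$. We build its tree in tiers, starting with the inlets as the current roots.

While there are $2^e>1$ current roots, give each a new word as its parent. Join the new words into binomial trees on $2^{\min(b,e)}$ vertices. The roots of these trees become the current roots.

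Every word has at most $b+1$ children, and the additions of one tier take at most $b+1$ layers. There are at most $g=\lceil h/b\rceil$ tiers. Assign the first $\lceil g/k\rceil$ tiers to stage $1$, the next $\lceil g/k\rceil$ to stage $2$, and so on.

**Creditors and loads.** Level $j$ has at most $3\cdot2^{h-j\lambda}$ words, so the levels use at most $6\cdot2^h\le K$ words in all. The remaining words form loads of at most $12$ words each.

For $j<J$, distribute the words of level $j$ evenly among the inlets of level $j+1$. Each inlet is then the creditor of at most $3\cdot2^\lambda=O(\sqrt h)$ words. The $O(\sqrt h)$ words of level $J$ have creditor $\mathsf W$.

**Resource bounds.** The segments have total depth at most

$$
(2k+1)\lceil g/k\rceil(b+1)=2h+O(h/k+h/b+kb)=2h+O(h/\log h).
$$

A round is a disjoint union of stars with $O(\sqrt h)$ sources each, so it takes $O(\sqrt h)$ layers. All rounds together take $O(k4^k\sqrt h)=O(h^{3/4}\log h)$ layers. Finally, there are $J+O(\sqrt h)=O(h/\log h)$ additions to $\mathsf W$. Since $h\le\log n$, this proves Theorem 2. ∎

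### B. The staggered schedule

We now prove Lemma 3.

**States and phases.** Every word will have an *off value* and an *on value*. A level is in *state* $\sigma\in\{-1,0,\dots,k\}$ if its words of stage at most $\sigma$ hold their on values and all others hold their off values. We call state $-1$ *rest*.

Number the segments $t=0,\dots,2k$. In segment $t$, level $j$ has phase $(t-j)\bmod(2k+1)$ and acts as follows, where $1\le\sigma\le k$.

| Phase | Action | Change of state |
|---|---|---|
| $0$ | none | stays at rest |
| $\sigma$ | pass over stage $\sigma$ | $\sigma-1\to\sigma$ |
| $2k+1-\sigma$ | reverse pass over stage $\sigma$ | $\sigma\to\sigma-1$ |

The breaks will switch the inlets on after phase $0$ and off after phase $2k$.

We regard each level as being initially in the state in which its phase for segment $0$ begins. Put $\epsilon_v=1$ if word $v$ is on in that state, and $\epsilon_v=0$ otherwise. These constants do not depend on the input. A level may thus begin partway through its cycle. No preparation is needed for this, because we define the on and off values to fit the input.

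**Values and debts.** For each word $v$, define

$$
\phi_v(b)=b+\epsilon_v|b|,\qquad \delta_v(b)=(1-\epsilon_v)|b|-b .
$$

A pass adds $\phi_w$ of the current value of $w$ to the parent of $w$. Both functions give basic additions.

Fix a basis input, and let $y_v$ be the initial content of $v$. We define the off value $z_v$, the on value $\hat z_v$ and the *inflow* $g_v$ by induction, from lower levels to higher ones and from leaves to roots. Set

$$
g_v=\begin{cases}
\text{the weight of the load of }v, & v\text{ an inlet of level }0,\\[2pt]
\sum_{w\text{ with creditor }v}\delta_w(z_w), & v\text{ any other inlet},\\[2pt]
\sum_{w\text{ a child of }v}\phi_w(\hat z_w), & \text{otherwise.}
\end{cases}
$$

Then determine $z_v$ and $\hat z_v$ by

$$
\hat z_v=z_v+g_v,\qquad
y_v=\begin{cases}\hat z_v,&\epsilon_v=1,\\ z_v,&\epsilon_v=0.\end{cases}
$$

With these definitions every level starts in its prescribed state. Passes and reverse passes change the states as in the table.

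For either value of $\epsilon_v$, we have

$$
\phi_v(\hat z_v)+\delta_v(z_v)=g_v+|y_v| .
$$

Sum this identity over all words. Each nonroot term $\phi_v(\hat z_v)$ cancels against the inflow of the parent of $v$. Each debt $\delta_v(z_v)$ owed to an inlet cancels against the inflow of that inlet. The loads supply the weights of the other input qubits, leaving

$$
\sum_{v\text{ a root}}\phi_v(\hat z_v)\;+\sum_{v\text{ with creditor }\mathsf W}\delta_v(z_v)\;\equiv\;|x|\pmod N. \tag{5}
$$

**Switching the inlets.** We construct a procedure $G_j$ that adds $g_v$ to every inlet $v$ of level $j$ and leaves everything else unchanged. Its inverse subtracts $g_v$. The procedure makes no assumption about the contents of level $j$.

The procedure $G_0$ is a load round. For $j\ge1$, say that a word $w$ of level $j-1$ *pays* when we add $\delta_w$ of its current value to its creditor. Words with creditor $\mathsf W$ skip this step. Each word must pay once, while it holds its off value. There are three cases.

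1. The words that are off pay directly, in one round.
2. The on words that are not inlets are split into two classes by the parity of their depth in the tree. Their children are on and have the opposite parity. For each class, subtract the children's contributions, pay, and add the contributions back. This takes six rounds.
3. If the inlets of level $j-1$ are on, apply $G_{j-1}^{-1}$, let them pay, and apply $G_{j-1}$.

The recursion stops at the first resting level below $j$, or at the loads. Treat the loads as a resting level $-1$, and suppose the nearest resting level is $j-i$. Then $G_j$ touches only levels $j-i,\dots,j$. Its number of rounds satisfies

$$
T(1)=1,\qquad T(i)\le2T(i-1)+8,
$$

so $T(i)=O(2^i)$.

**The breaks.** The break after segment $t$ has three steps. Congruences are modulo $2k+1$.

1. Each level that has just completed phase $k$ adds $\phi_v(\hat z_v)$ from its root $v$ to $\mathsf W$. In each level that has just completed phase $0$, the words with creditor $\mathsf W$ add their debts to $\mathsf W$.
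2. Apply $G_j^{-1}$ for all $j\equiv t+1$. These levels have just completed phase $2k$ and are now brought to rest.
3. Apply $G_j$ for all $j\equiv t$. These levels have just completed phase $0$ and now enter state $0$.

In step 2, level $j-1$ is at rest, so each procedure is a single round. In step 3, level $j-2k$, if it exists, has just been brought to rest by step 2. Hence $G_j$ has $O(4^k)$ rounds and touches no level outside $j-2k,\dots,j$.

Within either step, different values of $j$ involve disjoint levels, so their procedures run in parallel. At most one of them reaches the loads, and we run that one separately. A break therefore has $O(4^k)$ rounds.

**Correctness.** During the $2k+1$ segments and breaks, every level goes through each phase once and returns to its initial state. Thus every word again holds $y_v$, and the loads are unchanged. Each term on the left of Eq. (5) has been added to $\mathsf W$ exactly once.

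All the operations are permutations of the computational basis, so the same action holds coherently. This proves Lemma 3. ∎

## V. Nearest-neighbor grids

On a grid, arithmetic on words is fast compared with moving them. The staggered schedule then gives the optimal constant for two-qubit gates.

**Theorem 3 (Grids).** Fix $d\ge1$. Let the $n+m$ qubits fill a rectangular box in $\mathbb Z^d$, with $\mathsf W$ on a connected set of sites. Let $R$ be the largest distance from a site to $\mathsf W$. Every counter on this box has depth at least $2R-1$, and there is one of depth

$$
2R+O_d(R/\log R).
$$

With the output at the center, the optimal depth is therefore $(1+o(1))n$ on a line and $(2+o(1))\sqrt n$ on a square.

For the lower bound, apply Lemma 1 at $t=\lfloor D/2\rfloor$. The two cones cover the box and lie within distance $\lceil D/2\rceil$ of $\mathsf W$. Hence $D\ge2R-1$.

For the upper bound we may assume that $R$ is large. The box has at most $(2R+2m+1)^d$ sites, so $m=O(\log R)$.

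**Hubs and cells.** Choose a site $o$ of $\mathsf W$ and put $\tau=\lceil R^{3/4}\rceil$. The *hubs* are the sites congruent to $o$ modulo $\tau$ in every coordinate. Take a shortest-path tree, rooted at $o$, in the coarse grid formed by the hubs. Its height $H$ satisfies $H\tau\le R+m$.

Assign every site to a nearest hub, coordinate by coordinate, breaking ties consistently. This divides the box into rectangular *cells* with sides at most $2\tau$.

**The layout.** For $0\le j\le H$, every hub of depth at most $H-j$ holds two words of level $j$: an inlet and a *carrier*. We store them within distance $Z=(2H+3)m$ of the hub. That ball has at least $Z$ sites, enough for these words and, at $o$, for $\mathsf W$.

- The parent of an inlet is the carrier of the same level at the same hub.
- The parent of a carrier is the carrier of the same level at the parent hub. The carrier at $o$ is the root.
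- The creditor of both words is the level-$(j+1)$ inlet at the parent hub. At $o$, it is $\mathsf W$.
- The load of a level-$0$ inlet consists of the input qubits of its cell that belong to no word.

Put $k=\lfloor(\log R)/16\rfloor$ and $e=\lceil(H+1)/k\rceil$. A carrier at a hub of depth $i$ has stage $\lceil(H+1-i)/e\rceil$. Each stage thus spans at most $e$ consecutive depths.

**Lemma 4 (Transport).** In this layout, a segment has depth at most $(e+2)\tau(1+O(R^{-1/5}))$. A round has depth $O(\tau\log R)$, and so does the set of additions to $\mathsf W$ in one break.

Appendix B proves this lemma. Since $e+2\le H/k+4$ and $4^k\le R^{1/8}$, Lemma 3 gives total depth at most

$$
(2k+1)\left(\frac Hk+4\right)\tau\bigl(1+O(R^{-1/5})\bigr)+O(k4^k\tau\log R)
=2R+O(R/\log R).
$$

This proves Theorem 3. ∎

## VI. Discussion

The minimum depth and minimum width of an exact counter are incompatible at leading order. The forward cone of the clean qubits and the backward cone of the output must together cover the input at every time. For word gates and for grids, the staggered schedule shows that this obstruction determines the leading term of the depth.

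For all-to-all elementary gates at minimum width, the depth lies between $(2-o(1))\log n$ and the $O(\log n)$ bound of Ref. [6]. Theorem 2 does not close this gap, because a word addition is not a single elementary layer. It does show that a larger constant cannot follow from an argument that also applies to word gates.

We have not optimized gate counts. Our lower bound uses exactness through the rank of a projector, and it does not address counters with bounded error. Extending Theorem 3 to general coupling graphs is another natural problem.

## Appendix A: The split adder

We prove Lemma 2. We collect phases on cat states, following Refs. [11, 12], and use residues modulo small primes to keep the decoding shallow. Let $s<N$ be the sum.

**Preparation.** Take the first $m$ primes. Each is $O(m\log m)$, and their product $\Pi$ is at least $N$. For every such prime $p$ and every $0\le u<p$, prepare a test register in the state

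$$
A_p|0\rangle=p^{-1/2}\sum_{q=0}^{p-1}|q\rangle .
$$

The circuit $A_p$ needs $(\log p)^{O(1)}$ gates. To see this, generate the bits of $q$ from the most significant one down. The next bit is uniform unless the current prefix equals that of $p-1$. One Hadamard and one multiply controlled rotation per bit therefore suffice.

There are $m^{O(1)}$ test qubits in all. Use CNOT trees to spread each into $rm$ copies, one for every summand bit. These trees have depth $\log r+O(\log m)$.

**Contact.** Copy every summand bit once for each test qubit. Between bit $i$ of a summand and bit $\ell$ of a test register for $p$, apply a controlled phase of angle $2\pi2^{i+\ell}/p$. Each such gate acts on its own pair of copies, so all run in parallel. Then undo the copying of the summands. The contact has depth $O(\log m)$.

**Readout.** Undo the CNOT trees on the test qubits. Test register $(p,u)$ is now in the state

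$$
p^{-1/2}\sum_{q=0}^{p-1}e^{2\pi i qs/p}|q\rangle. \tag{A1}
$$

Apply $e^{-2\pi iqu/p}$ by one-qubit phases, and then apply $A_p^{-1}$. The register becomes $|0\rangle$ if $s\equiv u\pmod p$. Otherwise it is orthogonal to $|0\rangle$. A reversible test for zero therefore gives a flag $f_{p,u}$ that is exactly the indicator of this congruence.

Let $c_{p,u}\in[0,\Pi)$ be congruent to $u$ modulo $p$ and to zero modulo the other primes. Then

$$
s=\Bigl(\sum_{p,u}f_{p,u}c_{p,u}\Bigr)\bmod\Pi .
$$

The sum is below $m\Pi$, so parallel comparisons with $m$ multiples of $\Pi$ perform the reduction. Standard addition and comparison circuits thus compute $s$ reversibly with $m^{O(1)}$ clean qubits and depth $(\log m)^{O(1)}$.

Copy $s$ to the output and reverse the decoding, returning the test registers to the states (A1). Remove their phases by gates controlled on the output bits, using temporary copies as in the contact. Finally, apply $A_p^{-1}$ to each register. All ancillas are zero, no phase remains, and the stated bounds hold. ∎

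## Appendix B: Transport on the grid

We prove Lemma 4 using two facts from Ref. [13]. Any permutation on a path of $\ell$ sites takes at most $\ell$ layers of SWAPs. Any permutation on a box of fixed dimension with sides at most $\ell$ takes $O(\ell)$ layers.

Note that $H=O(R^{1/4})$ and $Z=O(R^{1/4}\log R)$. We may therefore assume $\tau>4Z+1$.

**Tracks and ticks.** For each edge of the hub tree, take the straight line between its hubs and delete the sites within distance $Z$ of either hub. The resulting *tracks* are disjoint and contain only load qubits. A *tick* reverses every track, in at most $\tau$ layers.

Give each word at a nonroot hub a private *slot* of $m$ sites, among the first $Z$ sites of the track toward the parent hub. To *send* a word, swap it into its slot. After one tick it lies within distance $2Z$ of the parent hub, where it can serve as a source. After a second tick it is back in its slot, and we swap it home.

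Two ticks compose to the identity, so the trip restores all displaced qubits. This holds whether the trip begins after an even or an odd number of ticks. Trips of different words use different slots and do not interfere.

**Work at a hub.** Between ticks, a hub performs $O(H)$ basic additions and word swaps, all within distance $2Z$ of it. These regions are disjoint for different hubs.

Each operation uses $O(m^2)$ two-qubit gates. Each gate takes $O(Z)$ layers, including SWAPs to bring its qubits together and to return them. The work between two ticks thus takes

$$
O(Hm^2Z)=O(R^{1/2}\log^3R)=O(\tau R^{-1/5})
$$

layers. The same bound covers the additions to $\mathsf W$ in a break, since they all occur at $o$.

**Segments.** Consider a pass, and list the at most $e$ depths of its stage from deepest to shallowest. Just before tick $i$, send the child carriers of the carriers at the $i$th depth. Just after tick $i$, add those children and the local inlets into their parents. The parents are then complete and can be sent with the next tick.

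All words are home after tick $e+1$. Pad the pass to the least even number of ticks that is at least $e+1$, so that every track is restored.

A tick is its own inverse, so a reverse pass fits the same sequence of ticks, with the hub operations inverted and in reverse order. Different levels have disjoint words and slots. All passes and reverse passes in a segment can therefore share at most $e+2$ ticks. Including the work at the hubs gives the claimed bound.

**Rounds.** In an ordinary round, each target is at the same hub as its source or at the parent hub. Send the sources that must move, perform the additions, and bring the sources home. This takes two ticks and has depth $O(\tau)$.

For a load round, work in all cells in parallel. Group the load of a cell into words, and apply the general form of Theorem 2, or its inverse, with the level-$0$ inlet as target. This circuit has $O(\log R)$ layers of basic additions.

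For each layer, permute the cell so that the two words of every gate are consecutive along a Hamiltonian path of the cell. Apply the additions in parallel, in depth $O(m^3)$, and undo the permutation. Each layer costs $O(\tau+m^3)=O(\tau)$, so the load round has depth $O(\tau\log R)$. ∎
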